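\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\VVec}{\mathrm{Vec}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
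\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}

\title[Landau's theorem for fusion categories]{Landau's theorem for weakly group-theoretical fusion categories of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the class number of a fusion category as the number of irreducible representations of its Grothendieck ring. For both $\Rep(G)$ and $\VVec(G)$, this is the number of conjugacy classes of $G$. The formal codegrees of an integral fusion category form an Egyptian fraction, which bounds its dimension in terms of its rank. In the noncommutative case, this equation gives no bound in terms of the class number.

Our main result is that a weakly group-theoretical fusion category of class number $k$ has Frobenius--Perron dimension at most $2^{ck^{19}}$, for an absolute constant $c$, whatever its rank. In particular, there are finitely many of each class number. This extends Landau's theorem, with a bound of Pyber's type, to a class containing every known integral fusion category and semisimple Hopf algebra. More generally, the same kind of bound holds for every weakly group-theoretical subcategory of the Drinfeld center of an arbitrary spherical fusion category.

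The proof rests on an uncertainty principle for finite groups: if a permutation character of $G$ is nonzero on at most $k$ conjugacy classes and has at most $k$ distinct irreducible constituents, then $\log|G|=O(k^{19})$. Finally, we classify all integral Grothendieck rings up to class number $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

Throughout, the base field is $\CC$, groups are finite, logarithms are to base $2$, and the constants implied by $O(\cdot)$ are absolute.

\subsection{Finiteness results in the literature}

Landau \cite{Lan03} proved that only finitely many groups have a given number $k(G)$ of conjugacy classes. His argument reads the class equation as an Egyptian fraction and gives a doubly exponential bound on $|G|$. Using the classification of finite simple groups, Pyber \cite{Pyb92} obtained the bound $\log|G|\le k(G)^{1+o(1)}$, later refined in \cite{BMT17}.

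The known finiteness theorems for fusion categories are stated in terms of the rank. There are finitely many integral fusion categories of each rank \cite[Proposition 8.38]{ENO05}, and finitely many modular ones \cite{BNRW16}. Alekseyev, Bruns, Dong and Palcoux \cite{ABDP} turned the first statement into a classification of the integral Grothendieck rings up to rank $5$, and of the noncommutative ones up to rank $7$. The pivotal case of rank $4$ is treated in \cite{DPP26}.

Applied to $\Rep(G)$, rank-finiteness is Landau's theorem. Applied to the Morita equivalent category $\VVec(G)$, whose rank is $|G|$, it says nothing. This paper proves a finiteness theorem which specializes to Landau's in both cases.

\subsection{Egyptian fractions and class numbers}\label{sub:Egy}

\begin{definition}\label{def:k}
The \emph{class number} $k(\mC)$ of a fusion category $\mC$ is the number of irreducible complex representations of its Grothendieck ring, up to equivalence.
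\end{definition}

Thus $k(\mC)$ counts the formal codegrees, one for each representation. We have $k(\mC)\le \mathrm{rank}(\mC)$, with equality exactly in the commutative case, and $k(\Rep(G))=k(\VVec(G))=k(G)$. If $\mC$ is spherical, then $k(\mC)$ is also the number of distinct simple summands of the canonical Lagrangian algebra in the Drinfeld center $\mZ(\mC)$; see \S\ref{sub:Ind}.

Write $n_V$ and $f_V$ for the dimension and the formal codegree of an irreducible representation $V$. The classification in \cite{ABDP} starts from the identity
\begin{equation}\label{eq:class}
\sum_V \frac{n_V}{f_V}=1,
\end{equation}
where, in the integral case, each $f_V$ is an integer dividing $\FPdim(\mC)$. Bounding the rank $\sum_V n_V^2$ bounds the numerators, and leaves finitely many solutions. Bounding only the number of terms does not. For instance, each of the infinitely many positive integer solutions of the Markov equation $1+x^2+y^2=3xy$ gives
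\[
\frac{1}{3xy}+\frac{x}{3y}+\frac{y}{3x}=1,
\]
with the required divisibility. So a bound in terms of $k(\mC)$ needs another method.

\subsection{Main results}\label{sub:Results}

A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one \cite{ENO11}. Every weakly integral fusion category known to us has this property.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every weakly group-theoretical fusion category $\mC$ satisfies
\[
\log\FPdim(\mC)\le c\,k(\mC)^{19}.
\]
In particular, up to equivalence, there are finitely many weakly group-theoretical fusion categories of each class number.
\end{theorem}

We have not optimized the exponent. It cannot be lowered below $1/3$, because for every odd prime $p$ there is a group of order $p^p$ with fewer than $p^3$ conjugacy classes \cite{KLG86}. So the bound has the correct form, up to the value of the exponent.

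For a semisimple Hopf algebra $\mathsf H$, the class number of $\Rep(\mathsf H)$ is the dimension of the center of its character algebra. The minimal central idempotents of this algebra index the conjugacy classes of $\mathsf H$ in the sense of \cite{CW11}. We obtain:

\begin{corollary}\label{cor:Hopf}
Let $\mathsf H$ be a semisimple Hopf algebra with $k$ conjugacy classes, such that $\Rep(\mathsf H)$ is weakly group-theoretical. Then $\dim\mathsf H\le 2^{ck^{19}}$.
\end{corollary}

The hypothesis is automatic when $\dim \mathsf H$ has at most two prime divisors \cite[Theorem 1.6]{ENO11}. Theorem~\ref{thm:main} is a special case of the next result, in which $\mC$ need not be integral.

\begin{theorem}\label{thm:center}
Let $\mC$ be a spherical fusion category, and let $\mB$ be a weakly group-theoretical fusion subcategory of $\mZ(\mC)$. Then $\log\FPdim(\mB)=O(k(\mC)^{19})$.
\end{theorem}

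The main work lies in the following theorem on groups.

\begin{theorem}\label{thm:group}
Let $H$ be a subgroup of a finite group $G$. Assume that $H$ meets at most $k$ conjugacy classes of $G$, and that the permutation character $1_H^G$ has at most $k$ distinct irreducible constituents. Then $\log|G|=O(k^{19})$.
\end{theorem}

This is an uncertainty principle: a permutation character of a large group cannot have small support both on the classes and on the irreducible characters. Each of the extreme cases $H=1$ and $H=G$ gives back Landau's theorem. Neither hypothesis can be dropped, as these same two cases show.

For small class numbers, we can dispense with the weakly group-theoretical assumption.

\begin{theorem}\label{thm:three}
An integral fusion category of class number at most $3$, and of any rank, is Grothendieck equivalent to one of the following:
\begin{itemize}
\item $\Rep(G)$, with $G=C_1$, $C_2$, $C_3$ or $S_3$;
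\item $\VVec(S_3)$.
\end{itemize}
\end{theorem}

In the noncommutative case, this was known in rank $6$ \cite{ABDP}.

\subsection{Borrowed ingredients}\label{sub:Credit}

No computer calculation is used. The classification of finite simple groups enters in \S\ref{sec:Simple}, and through the $2$-generation of simple groups in \S\ref{sub:Ab}. Bounding a group through its chief factors is the usual strategy for class numbers, as in \cite{Pyb92}. Here it has to be carried out with control on only those classes and characters which are visible from $H$.

Lemma~\ref{lem:basic}(3) is an equivariant form of the uncertainty principle for abelian groups \cite{DS89}. Lemma~\ref{lem:factors} combines a MacWilliams identity \cite{Mac63} with the Wronskian argument of Brownawell and Masser \cite{BM86}. Lemma~\ref{lem:Blich} is due to Blichfeldt \cite{Bli04}. The passage to categories relies on Ostrik's description of the Lagrangian algebra \cite{Os15} and on Natale's theorem on cores \cite{Na18}. The coprimality argument in \S\ref{sec:Three} is Burnside's.

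\subsection{What is not proved}\label{sub:Open}

We do not prove Theorem~\ref{thm:main} for all weakly integral fusion categories. That statement follows from ours if every such category is weakly group-theoretical, as asked in \cite[Question 2]{ENO11}. Nor do we settle rank-finiteness for non-integral fusion categories. Our results suggest a stronger form of that problem:

\begin{question}
Are there finitely many spherical fusion categories of each class number?
\end{question}

By Theorem~\ref{thm:center}, in any infinite family of bounded class number, the weakly group-theoretical subcategories of the centers would have bounded dimension.

\subsection{Organization}

\paragraph*{\S\ref{sec:Fu} -- Fusion categories.} We recall how formal codegrees appear in the Drinfeld center.

\paragraph*{\S\ref{sec:Sparse} -- Sparse pairs.} We study the hypothesis of Theorem~\ref{thm:group}, and bound the chief length and the number of direct factors of a normal subgroup.

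\paragraph*{\S\ref{sec:Simple} -- Simple groups.} We treat the alternating groups and the groups of Lie type.

\paragraph*{\S\ref{sec:Chief} -- Chief factors.} We bound every chief factor and prove Theorem~\ref{thm:group}.

\paragraph*{\S\ref{sec:WGT} -- Weakly group-theoretical case.} We deduce Theorems~\ref{thm:center} and~\ref{thm:main}.

\paragraph*{\S\ref{sec:Three} -- Up to class number 3.} We prove Theorem~\ref{thm:three}. This section depends only on \S\ref{sec:Fu}.

\section{Fusion categories}\label{sec:Fu}

This section fixes the notation in \S\ref{sub:Basics}, and collects the facts we need about the center in \S\ref{sub:Ind}. Our general reference is \cite{EGNO15}.

\subsection{Basics}\label{sub:Basics}

Let $\mC$ be a fusion category with Grothendieck ring $\mR$. We write objects and their classes in the same way, and denote by $[X:Y]$ the multiplicity of a simple object $Y$ in $X$. The algebra $\mR_\CC=\mR\otimes\CC$ is a finite-dimensional $C^*$-algebra, whose center has dimension $k(\mC)$. A simple object $X$ has norm $\FPdim(X)$ in it.

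Let $\tau(x)$ be the coefficient of $\one$ in $x\in\mR_\CC$. The formal codegrees are the positive algebraic integers $f_V$ determined by
\begin{equation}\label{eq:tau}
\tau(x)=\sum_{V\in\Irr(\mR_\CC)}\frac{\Tr_V(x)}{f_V}.
\end{equation}
The central element $\sum_X XX^*$, where $X$ runs over the simple objects, acts on $V$ by $n_Vf_V$. See \cite[\S2.3]{Os15} and \cite[\S2.2]{ABDP}.

A weakly integral fusion category has a canonical spherical structure, whose dimensions are the Frobenius--Perron dimensions \cite[Propositions 8.23 and 8.24]{ENO05}. We always use this structure.

\subsection{Induction to the Drinfeld center}\label{sub:Ind}

Assume that $\mC$ is spherical. Let $F:\mZ(\mC)\to\mC$ be the forgetful functor and $I$ its right adjoint. For $W\in\mZ(\mC)$, the class $F(W)$ is central in $\mR$, so it acts on each $V\in\Irr(\mR_\CC)$ by a scalar $\omega_V(W)$. Each $\omega_V$ is a character of the Grothendieck ring of $\mZ(\mC)$. For simple $W$, adjunction and \eqref{eq:tau} give
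\begin{equation}\label{eq:mult}
[I(\one):W]=[F(W):\one]=\sum_V\frac{n_V}{f_V}\,\omega_V(W).
\end{equation}
We also have $F(I(\one))=\sum_X XX^*$ \cite[Proposition 9.2.2]{EGNO15}.

\begin{theorem}[{\cite[Theorem 2.13 and \S2.3]{Os15}}]\label{thm:Ostrik}
There are pairwise non-isomorphic simple objects $A_V$ of $\mZ(\mC)$, indexed by $V\in\Irr(\mR_\CC)$, such that
\[
I(\one)=\bigoplus_V n_VA_V,\qquad \dim(A_V)=\frac{\dim(\mC)}{f_V},\qquad S_{A_V,W}=\dim(A_V)\,\omega_V(W),
\]
where $S$ is the unnormalized $S$-matrix of $\mZ(\mC)$.
\end{theorem}

This formulation can be found in \cite[\S2]{Sch26}. So both sides of \eqref{eq:mult} are small: the left side is nonzero for exactly $k(\mC)$ simple objects, and the right side has $k(\mC)$ terms. Sections~\ref{sec:Sparse}--\ref{sec:WGT} use nothing else about the class number.

\section{Sparse pairs}\label{sec:Sparse}

After some elementary properties in \S\ref{sub:SparseBasics}, we show in \S\ref{sub:Factors} that a normal subgroup cannot split into many conjugate direct factors.

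\subsection{Basics}\label{sub:SparseBasics}

\begin{definition}
A pair of groups $H\le G$ is \emph{$k$-sparse} if $H$ meets at most $k$ conjugacy classes of $G$, and $1_H^G$ has at most $k$ distinct irreducible constituents.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $H\le G$ be $k$-sparse, let $N$ be a normal subgroup of $G$, and put $H_0=H\cap N$.
\begin{enumerate}
\item The pair $HN/N\le G/N$ is $k$-sparse.
\item The elements of $H_0$ lie in at most $k$ orbits of $G$, and so do the irreducible constituents of $1_{H_0}^N$.
\item If $N$ is abelian, then $|N|\le k^2\,|G:C_G(N)|^2$.
\item A chief series of $G$ has at most $2k-2$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A class of $G/N$ meeting $HN/N$ is the image of a class meeting $H$. The character $1_{HN}^G$ is the part of $1_H^G$ formed by the constituents having $N$ in their kernel.

(2) The first claim is clear. By Mackey's formula, $1_{H_0}^N$ is a summand of the restriction of $1_H^G$ to $N$. By Clifford's theorem, each constituent of $1_H^G$ lies over a single $G$-orbit in $\Irr(N)$.

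(3) The orbits in (2) have size at most $m=|G:C_G(N)|$. So $|H_0|\le km$. The character $1_{H_0}^N$ is a sum of $|N:H_0|$ distinct linear characters, so $|N:H_0|\le km$ as well.

(4) Let $1=N_0<\dots<N_r=G$ be a chief series. The sets $N_i\setminus N_{i-1}$ are disjoint unions of nontrivial classes, so $H$ meets at most $k-1$ of them. If $H$ misses $N_i\setminus N_{i-1}$, then $|HN_i:HN_{i-1}|=|N_i:N_{i-1}|>1$. In that case $1_H^G$ has a constituent whose kernel contains $N_{i-1}$ but not $N_i$. These constituents are nontrivial, and distinct for distinct $i$, so this also happens at most $k-1$ times.
\end{proof}

\subsection{Direct factors}\label{sub:Factors}

\begin{lemma}\label{lem:factors}
Let $H\le G$ be $k$-sparse. Let $N=N_1\times\dots\times N_t$ be a nontrivial normal subgroup of $G$, whose factors are permuted transitively by conjugation. Then $t<4k^2$.
\end{lemma}

\begin{proof}
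Put $s=|N_i|\ge2$ and $H_0=H\cap N$. Let the \emph{weight} $w(g)$ of $g\in N$ be its number of nontrivial coordinates, and the weight $w(\chi)$ of $\chi\in\Irr(N)$ its number of nontrivial tensor factors. Weights are $G$-invariant. By Lemma~\ref{lem:basic}(2), at most $k$ weights occur in $H_0$, and at most $k$ among the constituents of $1_{H_0}^N$.

Let $y$ be an indeterminate and $\rho_i$ the regular character of $N_i$. Expanding the product of the class functions $1+y(\rho_i-1)$ gives
\[
\sum_{\chi\in\Irr(N)}\chi(1)\,y^{w(\chi)}\chi(g)=p_{w(g)}(y),\qquad\text{where } p_w(y)=(1+(s-1)y)^{t-w}(1-y)^w.
\]
Average this over $g\in H_0$. We obtain a linear relation between at most $k$ monomials $y^j$ and at most $k$ polynomials $p_w$, in which $p_0$ has a nonzero coefficient.

Among the relations between these polynomials which involve $p_0$, choose a shortest one, and write it as $u_1+\dots+u_n=0$, with $u_1$ a nonzero multiple of $p_0$. Then $n\le2k$, and any $n-1$ of the $u_i$ are linearly independent. The $p_w$ are linearly independent, since they vanish to different orders at $1$. So some $u_i$ is a multiple of a monomial, and hence the $u_i$ have no common zero.

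Let $\mathcal W\ne0$ be the Wronskian of $n-1$ of the $u_i$. Up to sign, it does not depend on the omitted term. Put $m=\binom{n-1}{2}$. At any point $P\in\CC$, omitting a term which does not vanish at $P$ shows that
\[
\ord_P\mathcal W\ge\sum_{i=1}^n\ord_P u_i-m.
\]
All zeros of the $u_i$ lie among the three points $0$, $1$ and $-1/(s-1)$. Summing over them gives $\deg\mathcal W\ge\sum_i\deg u_i-3m$. On the other hand, omitting $u_1$, which has degree $t$, gives $\deg\mathcal W\le\sum_i\deg u_i-t-m$. Therefore $t\le2m=(n-1)(n-2)<4k^2$.
\end{proof}

\section{Simple groups}\label{sec:Simple}

This section is devoted to the following proposition. We prove two lemmas on permutation characters in \S\ref{sub:Perm}, and apply them in \S\ref{sub:Alt} and \S\ref{sub:Lie}.

\begin{proposition}\label{prop:simple}
Let $S$ be a nonabelian simple group and $H\le S$. Assume that the elements of $H$ lie in at most $k$ orbits of $\Aut(S)$, and that the same holds for the irreducible constituents of $1_H^S$. Then $\log|S|=O(k^5)$.
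\end{proposition}

We keep these assumptions throughout the section. Finitely many groups may be ignored, so we can assume that $S$ is alternating of degree at least $7$, or of Lie type.

\subsection{Permutation characters}\label{sub:Perm}

\begin{lemma}[Blichfeldt]\label{lem:Blich}
If $S$ has a faithful $\Aut(S)$-invariant permutation character $\psi$ of degree $n$, then $|H|\le n^{k-1}$.
\end{lemma}

\begin{proof}
On $H\setminus\{1\}$, the character $\psi$ takes at most $k-1$ values $l$, all of them integers with $0\le l<n$. The generalized character $\prod_l(\psi-l)$ of $H$ vanishes off the identity. So its degree is divisible by $|H|$, and this degree lies between $1$ and $n^{k-1}$.
\end{proof}

The next lemma produces constituents of $1_H^S$ at many different scales when $H$ is small.

\begin{lemma}\label{lem:window}
Let $\Omega_0,\dots,\Omega_m$ be transitive $S$-sets, with $|\Omega_0|=1$ and $|\Omega_{i+1}|\le\beta|\Omega_i|$ for some $\beta\ge1$. Assume that $S$ has at most $r$ orbits on each $\Omega_i\times\Omega_i$. Then $|\Omega_m|\le(\beta r|H|)^k$.
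\end{lemma}

\begin{proof}
Let $\psi_i=\sum_\chi m_\chi\chi$ be the permutation character of $\Omega_i$, so that $\sum_\chi m_\chi\le\sum_\chi m_\chi^2\le r$. Let $d$ be the largest degree of a common irreducible constituent of $\psi_i$ and $1_H^S$. The multiplicity of $\chi$ in $1_H^S$ is at most $\chi(1)$. Counting the orbits of $H$ on $\Omega_i$, we get
\[
\frac{|\Omega_i|}{|H|}\le\langle\psi_i,1_H^S\rangle\le rd.
\]
Hence $d\le|\Omega_i|\le dr|H|$.

Every real number $x\in[1,|\Omega_m|]$ satisfies $|\Omega_i|\le x\le\beta|\Omega_i|$ for some $i$. So $[1,|\Omega_m|]$ is covered by the intervals $[d,\,d\beta r|H|]$, where $d$ runs over the degrees of the constituents of $1_H^S$. There are at most $k$ such degrees. Comparing logarithmic lengths gives the result.
\end{proof}

\subsection{Alternating groups}\label{sub:Alt}

Let $S=A_n$ with $n\ge7$. The natural permutation character is $\Aut(S)$-invariant, so $|H|\le n^{k-1}$. Let $\Omega_i$ be the set of $i$-element subsets of $\{1,\dots,n\}$, for $i\le n/2$. Lemma~\ref{lem:window} applies with $\beta=r=n$, and gives
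\[
\frac{2^n}{n+1}\le\binom{n}{\lfloor n/2\rfloor}\le n^{k(k+1)}.
\]
Thus $n=O(k^2\log2k)$, and $\log|S|\le n\log n=O(k^5)$.

\subsection{Groups of Lie type}\label{sub:Lie}

Let $S$ be of Lie type over $\FF_q$, with a split $BN$-pair of rank $\ell$. Write $B=U\rtimes T$ for the Borel subgroup, with $T$ abelian, and $W$ for the Weyl group. For the Suzuki and Ree groups, $q$ denotes the order of the field of definition. We use the following crude estimates, which can be read from the standard tables \cite{Car72,GLS98}:
\begin{gather*}
|W|\le(2\ell)^\ell,\qquad |T|\ge\frac{(q-1)^\ell}{2\ell+2},\qquad|\Out(S)|\le12(\ell+1)\log q,\\
|S:B|\ge q^{\ell^2/2},\qquad\log|S|=O(\ell^2\log q).
\end{gather*}

\subsubsection{Bounding the rank}

Assume that $\ell\ge9$. Then $S$ is classical, and its natural module has at most $\beta=q^{4\ell+2}$ elements. Consider the full flag fixed by $B$, which consists of totally singular subspaces when there is a form. The stabilizers of its initial segments form a chain of parabolic subgroups
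\[
S=P_0\ge P_1\ge\dots\ge P_m=B,\qquad|P_i:P_{i+1}|\le\beta.
\]
Each $P_i$ has at most $|W|$ double cosets.

The orbit under $\Aut(S)$ of the conjugacy class of $P_1$ consists of at most two classes. Summing the corresponding permutation characters, Lemma~\ref{lem:Blich} gives $|H|\le(2\beta)^{k-1}$. Now Lemma~\ref{lem:window}, applied to the sets $S/P_i$, gives
\[
q^{\ell^2/2}\le|S:B|\le\bigl((2\ell)^\ell(2\beta)^k\bigr)^k.
\]
Taking logarithms to base $q$, we obtain $\ell^2/2\le k\ell\log(2\ell)+k^2(4\ell+3)$. Hence $\ell=O(k^2)$, which is of course also true when $\ell<9$.

\subsubsection{Bounding the field}

Now let $\ell$ be arbitrary, and put $k'=k\,|\Out(S)|$, so that $H\le S$ is $k'$-sparse. Let $T_H$ be the image of $H\cap B$ in $T=B/U$. We bound both its order and its index.

Suppose that $x,x'\in B$ are conjugate in $S$. By the Bruhat decomposition, after replacing them by $B$-conjugates, we have $x'=n^{-1}xn$ for a representative $n$ of an element of $W$. This replacement does not change their images in $T$. Then $x$ lies in $B\cap nBn^{-1}=T(U\cap nUn^{-1})$, so the images of $x$ and $x'$ in $T$ are $W$-conjugate. It follows that
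\[
|T_H|\le k'|W|.
\]

Next, let $\theta$ be a linear character of $T$ which is trivial on $T_H$, viewed as a character of $B$. It is trivial on $H\cap B$, so $\langle\theta^S,1_H^S\rangle\ge1$ by Mackey's formula. The same formula shows that $\theta^S$ and $(\theta')^S$ have a common constituent only if $\theta$ and $\theta'$ are $W$-conjugate. So each constituent of $1_H^S$ accounts for at most $|W|$ characters $\theta$, and
\[
|T:T_H|\le k'|W|.
\]

Combining these two bounds with the estimates above, we find
\[
(q-1)^\ell\le(2\ell+2)\bigl(12k(\ell+1)(2\ell)^\ell\log q\bigr)^2.
\]
Therefore $\ell\log q=O(\log k+\ell\log2\ell)$. Since $\ell=O(k^2)$, we conclude that $\log|S|=O(k^4\log2k)$. This proves Proposition~\ref{prop:simple}. \qed

\section{Chief factors}\label{sec:Chief}

We bound the nonabelian chief factors in \S\ref{sub:NonAb} and the abelian ones in \S\ref{sub:Ab}. Throughout, $H\le G$ is $k$-sparse. By Lemma~\ref{lem:basic}(1), a given chief factor can be assumed to be a minimal normal subgroup $N$ of $G$.

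\subsection{Nonabelian case}\label{sub:NonAb}

\begin{proposition}\label{prop:nonab}
A nonabelian chief factor $N$ of $G$ is a product of fewer than $4k^2$ simple groups, and $\log|N|=O(k^{17})$.
\end{proposition}

\begin{proof}
Write $N=S^t$, with $S$ simple. By Lemma~\ref{lem:factors}, $t<4k^2$. Let $H_1\le S$ be the projection of $H_0=H\cap N$ to the first factor. We apply Lemma~\ref{lem:basic}(2) twice.

Two $G$-conjugate elements of $N$ have the same coordinates, up to permutation and automorphisms of $S$. So the elements of $H_1$ lie in at most $kt$ orbits of $\Aut(S)$.

If $\chi$ is a constituent of $1_{H_1}^S$, then $\chi\times1\times\dots\times1$ is a constituent of $1_{H_0}^N$. If two characters of this form are $G$-conjugate, then their first factors are $\Aut(S)$-conjugate. So the constituents of $1_{H_1}^S$ lie in at most $k$ orbits of $\Aut(S)$.

Proposition~\ref{prop:simple} now gives $\log|N|=t\log|S|=O(t(kt)^5)=O(k^{17})$.
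\end{proof}

\subsection{Abelian case}\label{sub:Ab}

Lemma~\ref{lem:basic}(3) bounds an abelian chief factor by the group acting on it. Iterating this along a chief series would lose a power at each step. We avoid the loss by bounding the acting group directly.

\begin{proposition}\label{prop:ab}
An abelian chief factor $N$ of $G$ satisfies $\log|N|=O(k^{18})$.
\end{proposition}

\begin{proof}
Write $N=\FF_p^n$. The group $K=G/C_G(N)$ acts faithfully and irreducibly on $N$, and forms a $k$-sparse pair with the image of $H$. By Clifford's theorem and Lemma~\ref{lem:factors}:
\begin{equation}\label{eq:homog}
\text{every normal subgroup of $K$ has fewer than $4k^2$ homogeneous components on $N$.}
\end{equation}
Choose a subgroup $Z$ maximal among the abelian normal subgroups of $K$. Put $C=C_K(Z)$ and $\Lambda=k^2\log(2kn)$. Let $\Phi$ be the Fitting subgroup of $C$ and $E$ its layer. Both are normal in $K$.

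\smallskip\noindent\emph{The subgroup $Z$.}
Let $t<4k^2$ be the number of homogeneous components of $Z$. On each of them, $\FF_p[Z]$ acts through a field of degree at most $n$ over $\FF_p$. The subgroup of $K$ fixing all the components has index at most $t!$, and acts on these fields by automorphisms. An element acting trivially on all the fields centralizes $Z$. Hence $|K:C|\le t!\,n^t$. Applying Lemma~\ref{lem:basic}(3) to $Z\le K$, we get
\[
\log|K:C|=O(\Lambda),\qquad\log|Z|=O(\Lambda).
\]

\smallskip\noindent\emph{The subgroup $\Phi$.}
Since $Z$ is central in $C$, its maximality implies that it contains every abelian subgroup of $C$ which is normal in $K$. In particular $Z(\Phi)=Z$. If $\Phi$ had nilpotency class $e\ge3$, then the term $\gamma_{e-1}(\Phi)$ of its lower central series would be abelian, hence central, which is absurd. So $\Phi$ has class at most $2$. Its order is prime to $p$, because $O_p(K)=1$.

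Let $\overline\Phi$ be the image of $\Phi$ on one of its homogeneous components. The absolutely irreducible constituents of this component are Galois conjugate, so each is faithful for $\overline\Phi$. If $d\le n$ is their degree, then $|\overline\Phi:Z(\overline\Phi)|=d^2$ by \cite[Theorem 2.31]{Isa76}. An element which is central in every $\overline\Phi$ is central in $\Phi$. By \eqref{eq:homog}, $|\Phi:Z|\le n^{8k^2}$, so $\log|\Phi|=O(\Lambda)$. As $\Phi$ can be generated by at most $\log|\Phi|$ elements,
\[
\log|\Aut(\Phi)|=O(\Lambda^2).
\]

\smallskip\noindent\emph{The subgroup $E$.}
The group $\overline E=E/Z(E)$ is a direct product of nonabelian chief factors of $K$. By Lemma~\ref{lem:basic}(4) and Proposition~\ref{prop:nonab}, it has $m<8k^3$ simple factors, and $\log|\overline E|=O(k^{18})$. Since $E$ is perfect, $\Aut(E)$ embeds in $\Aut(\overline E)$. Since simple groups are $2$-generated, $|\Aut(\overline E)|\le m!\,|\overline E|^2$. Hence
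\[
\log|\Aut(E)|=O(k^{18}).
\]

\smallskip\noindent\emph{Conclusion.}
The generalized Fitting subgroup $\Phi E$ of $C$ contains its centralizer in $C$ \cite[\S31]{Asc00}. This centralizer is abelian and normal in $K$, so it equals $Z$. Thus $C/Z$ embeds in $\Aut(\Phi)\times\Aut(E)$, and $\log|K|=O(k^{18}+\Lambda^2)$. Finally, Lemma~\ref{lem:basic}(3), applied to $N\le G$, gives
\[
n\le\log|N|\le2\log k+2\log|K|=O\bigl(k^{18}+k^4\log^2(2kn)\bigr).
\]
This forces $n=O(k^{18})$, and then $\log|N|=O(k^{18})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:group}}

By Lemma~\ref{lem:basic}(4), a chief series of $G$ has fewer than $2k$ factors. By Propositions~\ref{prop:nonab} and~\ref{prop:ab}, each factor $N$ satisfies $\log|N|=O(k^{18})$. Hence $\log|G|=O(k^{19})$. \qed

\section{Weakly group-theoretical case}\label{sec:WGT}

Let $\mC$ be a spherical fusion category, and put $k=k(\mC)$. We bound two kinds of subcategories of $\mZ(\mC)$: the Tannakian ones in \S\ref{sub:Tann}, and those whose simple objects are small in \S\ref{sub:Small}. The two bounds are combined in \S\ref{sub:Proof}.

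\subsection{Tannakian subcategories}\label{sub:Tann}

\begin{proposition}\label{prop:Tann}
If $\Rep(G)$ is a Tannakian subcategory of $\mZ(\mC)$, then $G$ has a subgroup $H$ such that $H\le G$ is $k$-sparse. In particular, $\log|G|=O(k^{19})$.
\end{proposition}

\begin{proof}
The restriction of $F$ to $\Rep(G)$ is a central functor. So its right adjoint sends $\one$ to a connected \'etale algebra in $\Rep(G)$ \cite[Lemma 3.5]{DMNO13}. Such an algebra is the algebra of functions on $G/H$ for some subgroup $H$ \cite[Theorem 2.2]{KO02}. Hence, for an irreducible representation $W$ of $G$ with character $\chi$,
\[
[I(\one):W]=[F(W):\one]=\langle\chi,1_H^G\rangle=\frac1{|H|}\sum_{h\in H}\chi(h).
\]
By Theorem~\ref{thm:Ostrik}, this is nonzero for at most $k$ characters $\chi$.

Each $\omega_V$ restricts to a character of the representation ring of $G$, which is the evaluation at some $g_V\in G$. By \eqref{eq:mult} and linearity, every class function $\varphi$ on $G$ satisfies
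\[
\frac1{|H|}\sum_{h\in H}\varphi(h)=\sum_V\frac{n_V}{f_V}\,\varphi(g_V).
\]
Taking for $\varphi$ the indicator function of a class, we see that every class meeting $H$ contains one of the $k$ elements $g_V$. So the pair is $k$-sparse, and Theorem~\ref{thm:group} applies.
\end{proof}

\subsection{Subcategories with small objects}\label{sub:Small}

\begin{lemma}\label{lem:small}
Let $\mB$ be a fusion subcategory of $\mZ(\mC)$ whose simple objects have $\FPdim$ at most $\delta$. Then $\FPdim(\mB)\le k^2\delta^4$.
\end{lemma}

\begin{proof}
Let $\mD\subseteq\mC$ be the fusion subcategory formed by the summands of the objects $F(W)$, with $W\in\mB$. By \cite[Lemma 6.2.4]{EGNO15},
\[
\sum_W\FPdim(W)\,F(W)=\frac{\FPdim(\mB)}{\FPdim(\mD)}\sum_X\FPdim(X)\,X,
\]
where $W$ and $X$ run over the simple objects of $\mB$ and $\mD$. Compare the coefficients of $\one$. On the left, at most $k$ objects $W$ contribute, each by at most $\delta^2$. So $\FPdim(\mB)\le k\delta^2\,\FPdim(\mD)$.

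The classes $F(W)$ lie in the center of $\mR_\CC$, which has dimension $k$. So we can choose at most $k$ simple objects $W_i$ of $\mB$ whose images span the same subspace as all the $F(W)$. Every simple object of $\mD$ then occurs in some $F(W_i)$. The squared dimensions of the distinct simple summands of $F(W_i)$ add up to at most $\delta^2$. Hence $\FPdim(\mD)\le k\delta^2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:center} and \ref{thm:main}}\label{sub:Proof}

Let $\mB$ be a braided fusion category, $\mE=\Rep(G)$ a maximal Tannakian subcategory, and $\mE'$ its centralizer in $\mB$. The \emph{core} of $\mB$ is the de-equivariantization of $\mE'$ by $\mE$ \cite{DGNO10}. Thus $\mE'$ is a $G$-equivariantization of the core. We need the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Na18}}]\label{thm:Natale}
The core of a weakly group-theoretical braided fusion category is either pointed, or the Deligne product of a pointed category and an Ising category.
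\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Take $\mE=\Rep(G)$ and $\mE'$ in $\mB$ as above. By Theorem~\ref{thm:Natale}, the simple objects of the core have $\FPdim$ at most $\sqrt2$. Every simple object of $\mE'$ is a summand of the equivariant object induced from a simple object of the core. So its $\FPdim$ is at most $\sqrt2\,|G|$, and Lemma~\ref{lem:small} gives $\FPdim(\mE')\le4k^2|G|^4$. By \cite[Theorem 3.14]{DGNO10},
\[
\FPdim(\mB)\le\FPdim(\mE)\,\FPdim(\mE')\le4k^2|G|^5.
\]
We conclude by Proposition~\ref{prop:Tann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A weakly group-theoretical fusion category $\mC$ is weakly integral, hence spherical. Its center is weakly group-theoretical \cite[Proposition 4.1]{ENO11}, and has dimension $\FPdim(\mC)^2$. So the bound follows from Theorem~\ref{thm:center}, with $\mB=\mZ(\mC)$. There are finitely many fusion rings of bounded $\FPdim$, and each has finitely many categorifications by Ocneanu rigidity \cite{ENO05}.
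\end{proof}

Corollary~\ref{cor:Hopf} is the case $\mC=\Rep(\mathsf H)$.

\section{Up to class number 3}\label{sec:Three}

This section proves Theorem~\ref{thm:three}. Let $\mC$ be integral, and put $D=\FPdim(\mC)$. The object $A_V$ attached to the character $\FPdim$ is the unit. In general, $\dim(A_V)=D/f_V$ is a positive integer, and it divides $D$ because $f_V$ is an algebraic integer. Moreover $n_V=[F(A_V):\one]\le\dim(A_V)$.

\subsection{Class number at most 2}

If $k(\mC)=1$, then $\mC$ is trivial. If $k(\mC)=2$, then $I(\one)=\one\oplus aX$, so $D=1+ax$ with $x=\dim(X)$. As $x$ divides $D$, we get $x=a=1$, and $D=2$.

\subsection{Class number 3}

Write $I(\one)=\one\oplus aX\oplus bY$, with $X=A_V$ and $Y=A_{V'}$, and put $x=\dim(X)$ and $y=\dim(Y)$. Both $x$ and $y$ divide
\[
D=1+ax+by,
\]
so they are coprime. By Theorem~\ref{thm:Ostrik} and the symmetry of $S$, the number $\kappa=S_{X,Y}/(xy)$ satisfies
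\[
y\kappa=\omega_V(Y),\qquad x\kappa=\omega_{V'}(X).
\]
Both are algebraic integers, hence so is $\kappa$. Now $\omega_V(Y)$ is an eigenvalue of an integer matrix of spectral radius $y$, so every conjugate of $\kappa$ has modulus at most $1$. Taking the norm, we see that $\kappa=0$ or $|\kappa|=1$.

\subsubsection{The case $\kappa=0$}

Letting $F(I(\one))$ act on $V$ gives $af_V=1+a\,\omega_V(X)$. So $1/a$ is an algebraic integer, and $a=1$. Likewise $b=1$. Then $\mC$ has rank $3$, and by \cite{Os15} or \cite[Theorem 1.1]{ABDP} it is Grothendieck equivalent to $\Rep(C_3)$ or $\Rep(S_3)$.

\subsubsection{The case $|\kappa|=1$}

Call an object $M$ of $\mC$ \emph{$V$-scalar} if it acts on $V$ by $\FPdim(M)$. A simple object $Z$ acts with norm at most $\FPdim(Z)$, so every summand of a $V$-scalar object is $V$-scalar. Thus the $V$-scalar objects form a fusion subcategory $\mD$. It contains $F(Y)\otimes F(Y)^*$, which acts by $|y\kappa|^2=y^2$.

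Suppose that $F(Y)$ is not a multiple of $\one$. As $F(Y)$ contains $\one$, it is a summand of $F(Y)\otimes F(Y)^*$, so $\FPdim(\mD)\ge2$. The projection
\[
e=\frac1{\FPdim(\mD)}\sum_{Z\in\Irr(\mD)}\FPdim(Z)\,Z
\]
acts as the identity on $V$, and $\FPdim(e)=1$. By \eqref{eq:tau},
\[
\frac12\ge\frac1{\FPdim(\mD)}=\tau(e)\ge\frac1D+\frac a{f_V}=\frac{1+ax}{D}.
\]
Symmetrically, if $F(X)$ is not a multiple of $\one$, then $(1+by)/D\le1/2$. These two inequalities cannot both hold, since $(1+ax)+(1+by)>D$. So we may assume that $F(X)$ is a multiple of $\one$.

The objects of $\mZ(\mC)$ which $F$ sends to multiples of $\one$ form a fusion subcategory. By \eqref{eq:mult}, its simple objects are among $\one$, $X$ and $Y$.

Suppose that it does not contain $Y$. Then it is integral of rank $2$, so $x=a=1$. Hence $D=2+by$, and $y$ divides $2$. Also $b<y$, so $(b,y)=(1,2)$. Then $\mC$ has rank $3$ and dimension $4$, which is impossible for an integral category.

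So it contains $Y$, and $F(I(\one))=D\cdot\one$. The coefficient of $\one$ in $F(I(\one))$ is the rank of $\mC$, which therefore equals $D$. Thus $\mC$ is pointed, and its group of simple objects has three conjugacy classes. This group is $C_3$ or $S_3$, and Theorem~\ref{thm:three} follows. \qed

\end{document}
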